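\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pt}{\partial}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dm}{\,d\mu}
\newcommand{\dmg}{\,d\mu_\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Contraction to the Wulff shape]{Contraction to the Wulff shape by powers of the anisotropic mean curvature: a logarithmic threshold}
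\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anisotropic mean curvature; Wulff shape; Contracting flow; Isoperimetric ratio.}
\subjclass[2020]{53E10; 52A39; 35K55}

\begin{abstract}
We study closed convex hypersurfaces in $\R^{n+1}$, $n\ge2$, which contract with speed equal to a power $\alpha$ of the anisotropic mean curvature. We prove an anisotropic version of Huisken's theorem for every smooth Wulff shape: all strictly convex hypersurfaces shrink to points and converge smoothly after rescaling to the Wulff shape, provided that $\alpha\ge C\log\Gamma$. Here $\Gamma$ bounds the ellipticity and the $C^4$ norm of the anisotropy. The same conclusion holds for every $\Gamma$ if $\alpha\ge C\log(2\cI)$, where $\cI$ is the initial isoperimetric ratio. The proof combines an inequality of Gage type, a localized isoperimetric functional and an interior estimate for the principal radii.

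We also show that both logarithms have the correct order. For every large $\Gamma$ there are a centrally symmetric Wulff shape and an initial ellipsoid with $2\cI\le\Gamma$ for which convergence to the Wulff shape fails whenever $1\le\alpha\le\frac1{100}\log\Gamma$. In particular, no single power works for all anisotropies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

In 1984 Huisken \cite{Hu84} proved that the mean curvature flow contracts every closed strictly convex hypersurface of $\R^{n+1}$, $n\ge2$, to a point, and that the hypersurface becomes round as it shrinks. Schulze \cite{Sch05,Sch06} studied the flow by a power $H^\alpha$ of the mean curvature. He proved contraction to a point, and for $\alpha>1$ he obtained a round limit when the initial principal curvatures are sufficiently pinched. For surfaces and $1\le\alpha\le5$, Schulze and Schn\"urer removed the pinching condition in the appendix to \cite{Sch06}. Andrews and McCoy \cite{AM12} treated general speeds of degree greater than one, again under pinching. These proofs rest on pointwise curvature quantities which obey a maximum principle; see \cite{Fra15} for limitations of this method. Recently Luo, Wei, Zhang and Zhou \cite{LWZZ} used an entropy to handle the speeds $\sigma_k$ without pinching.

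This paper concerns the corresponding question when the sphere is replaced by a Wulff shape.

\subsection{Contraction to the Wulff shape}
Let $\gamma\in C^\infty(\Sph^n)$ be positive, with $A_\gamma=\nabla^2\gamma+\gamma g$ positive definite. Then $\gamma$ is the support function of a smooth convex body $W$, the Wulff shape. A hypersurface $M$ with outward unit normal $\nu$ has an anisotropic normal $\nu_\gamma\in\pt W$ and anisotropic principal curvatures $\kappa_1,\dots,\kappa_n$ (see \S\ref{sec:2}). We write $E=E_1=\frac1n\sum\kappa_i$ and consider the flow
\begin{equation}\label{flow}
 \frac{\pt X}{\pt t}=-E^\alpha\,\nu_\gamma,\qquad \alpha\ge1,
\end{equation}
starting from the boundary of a smooth strictly convex body $K_0$. Strict convexity always means that the principal curvatures are positive. The Wulff shapes
\begin{equation}\label{rho}
 \rho(t)W,\qquad \rho(t)=\big((1+\alpha)(T-t)\big)^{1/(1+\alpha)},
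\end{equation}
solve \eqref{flow}, and one asks whether every convex solution approaches them.

For plane curves this question has a detailed theory \cite{Gage93,GL94,And98}. In higher dimensions Andrews \cite{And01} proved convergence to the Wulff shape for the \emph{volume preserving} anisotropic mean curvature flow. Andrews, Lei, Wei and Xiong \cite{ALWX} extended this, in the Hausdorff sense, to all positive powers of the anisotropic mean curvatures $E_k$. They point out that the anisotropic analogue of Huisken's theorem is missing, because the anisotropy obstructs the pinching estimates. Their substitute for pinching is the monotonicity of an isoperimetric ratio, which can fail for the contracting flow. For crystalline anisotropies the shrinking Wulff shape can even be unstable (see \cite{NP05}). We know of no convergence theorem for \eqref{flow} with arbitrary convex initial data, for any $\alpha$, when $n\ge2$ and $W$ is not an ellipsoid.

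We describe the anisotropy by two numbers $\sigma\ge1$ and $\Gamma\ge2$ such that
\begin{equation}\label{class}
 \sigma^{-1}\le\gamma\le\sigma,\qquad A_\gamma\ge\Gamma^{-1}g,\qquad \|\gamma\|_{C^4(\Sph^n)}\le\Gamma .
\end{equation}
Every smooth Wulff shape satisfies \eqref{class} for some $\sigma$ and $\Gamma$. For a convex body $K$ with boundary $M$, put $d\mu_\gamma=\gamma(\nu)d\mu$, $|M|_\gamma=\int_Md\mu_\gamma$, and
\[
 \cI(K)=\frac{|M|_\gamma^{n+1}}{(n+1)^{n+1}|K|^n|W|}\ \ge 1 .
\]
Our main result is the following.

\begin{thm}\label{thm-1}
Let $n\ge2$ and $\sigma\ge1$. There is a constant $C_0=C_0(n,\sigma)$ with the following property. Let $\gamma$ satisfy \eqref{class}, let $K_0$ be a smooth strictly convex body, and assume that
\begin{equation}\label{hyp}
 \alpha\ge C_0\log\min\{\Gamma,\,2\,\cI(K_0)\}.
\end{equation}
Then \eqref{flow} has a smooth strictly convex solution $M_t=\pt K_t$ on a finite interval $[0,T)$, which shrinks to a point $x_0$ as $t\to T$. The rescaled hypersurfaces $\rho(t)^{-1}(M_t-x_0)$ converge to $\pt W$ in $C^\infty$, exponentially fast in the variable $-\log(T-t)$.
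\end{thm}

Thus for each Wulff shape, and each $\alpha\ge C_0\log\Gamma$, \emph{all} strictly convex hypersurfaces converge to it. No pinching, symmetry or closeness to the isotropic case is assumed.

The flow and $\cI$ are unchanged when a linear map is applied to both $K_0$ and $W$. If $W=-W$, John's theorem therefore allows us to take $\sigma=\sqrt{n+1}$, and $C_0$ depends only on the dimension.

Both alternatives in \eqref{hyp} are optimal up to the value of $C_0$.

\begin{thm}\label{thm-2}
Let $n\ge2$ and let $\Gamma$ be sufficiently large, depending on $n$. There exist a Wulff shape $W=-W$ of revolution satisfying \eqref{class} with $\sigma=3$, and an ellipsoid $K_0$ with the same axis and with $2\cI(K_0)\le\Gamma$, such that the following holds. For every
\[
 1\le\alpha\le\tfrac1{100}\log\Gamma ,
\]
the solution of \eqref{flow} shrinks to a point, and the ratio of its length to its equatorial diameter is at least $\frac14\Gamma^{1/13}$ at all times. For $W$ this ratio is at most $2$, so no sequence of rescalings of the solution converges to $\pt W$.
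\end{thm}

Fix $\sigma\ge3$, and let $\alpha_*(\Gamma)$ be the least power beyond which all strictly convex solutions converge to the Wulff shape, for all anisotropies satisfying \eqref{class}. The two theorems give
\[
 \tfrac1{100}\log\Gamma\le\alpha_*(\Gamma)\le C_0\log\Gamma
\]
for large $\Gamma$. For large $\alpha$ the failure in Theorem \ref{thm-2} is not caused by an instability of $W$: by Theorem \ref{thm-1}, the Wulff shape still attracts every body with $2\cI\le e^{\alpha/C_0}$.

\subsection{The method}
Set $\bar E=|M|_\gamma/((n+1)|K|)$. Along \eqref{flow},
\begin{equation}\label{dI}
 \frac d{dt}\log\cI=-\frac{n(n+1)}{|M|_\gamma}\int_M E^\alpha(E-\bar E)\dmg .
\end{equation}
For convex curves in the Euclidean plane and $\alpha=1$, the integral is nonnegative by Gage's inequality \cite{Gage83}. For $n\ge2$ it is negative on sufficiently long rounded cylinders, whatever the value of $\alpha$. We show that it has the right sign until the isoperimetric ratio is exponentially large in $\alpha$. Write $\Theta(x)=\min\{x^2,|x|\}$.

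\begin{thm}\label{thm-3}
There are positive constants $C_1,c_1$, depending only on $n$ and $\sigma$, such that every smooth strictly convex body $K$ with $\alpha\ge C_1\log(2\cI(K))$ satisfies
\[
 \int_ME^\alpha(E-\bar E)\dmg\ \ge\ c_1\bar E^{1+\alpha}\int_M\Theta(E/\bar E-1)\dmg .
\]
\end{thm}

The constants do not involve $\Gamma$. To achieve this we use the method of Kolesnikov and Milman \cite{KM}, who obtained stability in Minkowski's second inequality from Reilly's formula.

The main work is to bring an arbitrary solution into the range of Theorem \ref{thm-3}. We rescale the flow and localize the functional $|M|_\gamma-n|K|$ at a scale $\Lambda$, which is a large power of $\alpha\Gamma$. The hypothesis $\alpha\ge C_0\log\Gamma$ enters through the fact that $\Lambda^{1/\alpha}$ is close to $1$.

The localized functional need not be monotone. However, it decreases at a definite rate unless the body lies, at scale $\Lambda$, close to a linear subspace. In that case its size is roughly $\Lambda^d$, where $d$ is the dimension of the subspace. Hence $d$ cannot increase, and is eventually constant.

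The resulting description of the body bounds the speed in a large ball. An interior estimate for the product of the speed and the largest principal radius then rules out $d\ge1$. This product is familiar from the work of Brendle, Choi and Daskalopoulos \cite{BCD} on self-similar solutions.

\begin{rem}
We determine the order of the threshold over the class \eqref{class}. We do not find the exact threshold for an individual Wulff shape, and Theorem \ref{thm-1} says nothing about $\alpha$ close to $1$.
\end{rem}

\subsection{Organization of the paper}
In \S\ref{sec:2} we collect the facts we need from anisotropic and convex geometry. Theorem \ref{thm-3} is proved in \S\ref{sec:gage}. In \S\ref{sec:gauss} we pass to the Gauss map parametrization, prove contraction to a point and introduce the rescaled flow. The interior estimate is the subject of \S\ref{sec:int}, and the localized functional that of \S\ref{sec:loc}. We finish the proof of Theorem \ref{thm-1} in \S\ref{sec:conv}, and prove Theorem \ref{thm-2} in \S\ref{sec:ex}.

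Unless we say otherwise, $C$ and $c$ are positive constants depending only on $n$ and $\sigma$, and $\simeq$ means comparability with such constants. The letter $Q$ stands for a quantity $\Gamma^q$ whose exponent $q\ge1$ depends only on $n$ and $\sigma$. Since $\Gamma\ge2$, it can absorb a factor $C$. All of these may change from line to line. The closed ball of radius $R$ about the origin is $B_R$.

\section{Preliminaries on anisotropic geometry}\label{sec:2}
In this section $M$ is the boundary of a smooth strictly convex body $K$. General references are \cite{And01,ALWX,Schn}.

\subsection{Anisotropic curvature}
Extend $\gamma$ to $\R^{n+1}$ with homogeneity one. The anisotropic normal is $\nu_\gamma=D\gamma(\nu)$. It satisfies $\nu_\gamma\cdot\nu=\gamma(\nu)$ and $|\nu_\gamma|\le\sigma$. If $\cW$ is the Euclidean Weingarten map and $H=\tr\cW$, then the $\kappa_i$ are the eigenvalues of $A_\gamma\cW$. Hence
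\begin{equation}\label{HE}
 nE=\dv_M\nu_\gamma,\qquad H\le n\Gamma E .
\end{equation}
We write $E_k$ for the normalized elementary symmetric functions of the $\kappa_i$. We also put
\[
 h=X\cdot\nu,\qquad s=\frac h{\gamma(\nu)},\qquad s_y=\frac{(X-y)\cdot\nu}{\gamma(\nu)},\qquad F=E^\alpha .
\]

\subsection{Variation formulas}
For a function $\psi$ on $\R^{n+1}$ define
\[
 m(\psi)=\int_M\psi\dmg-n\int_K\psi\,dx .
\]
If $M$ moves with velocity $f\nu_\gamma$, then $\pt_td\mu_\gamma=nEf\,d\mu_\gamma$ and $\frac d{dt}\int_K\psi=\int_Mf\psi\dmg$. This gives \eqref{dI} and
\begin{equation}\label{dm}
 \frac d{dt}m(\psi)=\int_Mf\big(n(E-1)\psi+D\psi\cdot\nu_\gamma\big)\dmg .
\end{equation}
Under the map $x\mapsto x+t\xi(x)$, the vector area element $\nu\dm$ has derivative $((\dv\xi)\nu-(D\xi)^T\nu)\dm$. Computing the variation of $m(1)$ in this way and comparing with \eqref{dm}, we obtain
\begin{equation}\label{fv}
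 m(\dv\xi)=n\int_M(E-1)\,\xi\cdot\nu\dm+\int_M\nu\cdot D_{\nu_\gamma}\xi\dm
\end{equation}
for every $C^1$ vector field $\xi$. We also use the Minkowski formulas (see \cite{HL08})
\begin{equation}\label{mink}
 \int_Ms_y\dmg=(n+1)|K|,\qquad \int_MEs_y\dmg=|M|_\gamma,\qquad \int_ME_2s_y\dmg=\int_ME\dmg,
\end{equation}
which hold for every $y$, and the identity $\int_ME_n\dmg=(n+1)|W|$.

\subsection{Convex bodies}
Let $r_-(K)$ and $r_+(K)$ be the inner and outer radii of $K$ relative to $W$. Let $\mathcal E$ be the John ellipsoid of $K$, with semi-axes $a_1\ge\dots\ge a_{n+1}$. If its centre is the origin, then $\mathcal E\subset K\subset(n+1)\mathcal E$; for $K=-K$ the factor improves to $\sqrt{n+1}$. The perimeter of convex bodies is monotone under inclusion. Thus $|K|\simeq a_1\cdots a_{n+1}$ and $|M|_\gamma\simeq a_1\cdots a_n$, and
\begin{equation}\label{john}
 r_-\simeq a_{n+1}\simeq\frac{|K|}{|M|_\gamma},\qquad r_+\simeq a_1\le C\,\cI(K)\,a_{n+1}.
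\end{equation}
These relations do not require smoothness. Diskant's stability estimate for the isoperimetric inequality \cite[\S7.2]{Schn} gives an exponent $\beta=\beta(n)>0$ such that
\begin{equation}\label{diskant}
 r_+/r_-\le1+C(\cI-1)^\beta\qquad\text{when }\cI\le2 .
\end{equation}
Finally, if $0\in K$ and $y\in K\cap B_R$, then
\begin{equation}\label{cone}
 \int_{M\cap B_R}\big(h+|y\cdot\nu|\big)\dm\le3(n+1)|K\cap B_R| .
\end{equation}
Indeed, on the boundary of $K\cap B_R$ the function $h\ge0$ has integral $(n+1)|K\cap B_R|$, while $y\cdot\nu\le h$ has integral zero.

\section{An inequality of Gage type}\label{sec:gage}
In this section we prove Theorem \ref{thm-3}. By scaling we assume $\bar E=1$, so that $a_{n+1}\simeq1$. We place the origin at the centre of the John ellipsoid. Then \eqref{john} and \eqref{mink} give
\begin{equation}\label{norm}
 c\le s\le C\cI(K),\qquad \int_Ms\dmg=|M|_\gamma,\qquad \int_M(E-1)s_y\dmg=0\quad\text{for all }y .
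\end{equation}
In particular, for every $y$,
\begin{equation}\label{delta}
 \delta:=\int_M(1-E)\dmg=\int_M(E-1)(s_y-1)\dmg .
\end{equation}

\subsection{A stability estimate}
The argument of the following lemma comes from \cite{KM}.

\begin{lem}\label{lem:reilly}
If $K\subset B_N$, then there is a point $y$ with $\int_M(s_y-1)^2\dmg\le C_N\delta$. The constant $C_N$ depends only on $n$, $\sigma$ and $N$.
\end{lem}
\begin{proof}
Since $\bar E=1$, we can solve $\Delta u=n+1$ in $K$ with $u_\nu=\gamma(\nu)$ on $M$. The tangential gradient of $\gamma(\nu)$ is $\cW\nu_\gamma^T$, where $\nu_\gamma^T$ is the tangential part of $\nu_\gamma$. Reilly's formula \cite{Rei77} and completion of the square give
\begin{align*}
 \int_K\big((\Delta u)^2-|D^2u|^2\big)
 &=\int_M\big(H\gamma^2-2\,\cW\nu_\gamma^T\cdot\nabla u+\cW\nabla u\cdot\nabla u\big)\dm\\
 &\ge\int_M\big(H\gamma^2-\cW\nu_\gamma^T\cdot\nu_\gamma^T\big)\dm=n\int_ME\dmg .
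\end{align*}
For the last equality, integrate $nE=\dv_M\nu_\gamma^T+\gamma H$ against $\gamma(\nu)$. The left side equals $n|M|_\gamma-\int_K|D^2u-I|^2$. Hence $\int_K|D^2u-I|^2\le n\delta$.

Let $y$ be the mean of $x-Du$ over $K$, and put $Y=x-Du-y$. The divergence theorem for $|Y|^2x$, the bound $h\ge c$ and the Poincar\'e inequality on convex domains give
\[
 \int_M|Y|^2\dm\le C_N\int_K\big(|Y|^2+|DY|^2\big)\le C_N\int_K|DY|^2\le C_N\delta .
\]
Since $Y\cdot\nu=\gamma(\nu)(s_y-1)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-3}}
By \eqref{norm}, for every $y$,
\[
 J:=\int_ME^\alpha(E-1)\dmg=\int_M(E^\alpha-s_y)(E-1)\dmg .
\]
Let $\varepsilon>0$ be a small constant, depending on $n$ and $\sigma$, to be fixed below. If $C_1$ is large, then $(1-\varepsilon)^\alpha\le s/2$ and $(1+\varepsilon)^\alpha\ge2s$ on $M$. Considering the cases $|E-1|\ge\varepsilon$ and $|E-1|<\varepsilon$, we find
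\[
 (E^\alpha-s)(E-1)\ge\tfrac12s|E-1|-2\varepsilon(s+1).
\]
If $\int s|E-1|\dmg\ge16\varepsilon|M|_\gamma$, it follows that $J\ge\frac14\int s|E-1|\dmg$, and we are done. So we assume
\begin{equation}\label{small}
 \int_Ms|E-1|\dmg\le16\varepsilon|M|_\gamma .
\end{equation}

\emph{Step 1: $K$ has bounded diameter.} Let $e$ be the direction of the longest axis of $\mathcal E$, and apply \eqref{fv} to $\xi=(x\cdot e)e$. We have $a_1|e\cdot\nu|\le h$ and $|\xi\cdot\nu|\le(n+1)h$. Also $m(1)=|M|_\gamma/(n+1)$. Therefore
\[
 \frac1{n+1}\le16n(n+1)\varepsilon+\frac\sigma{a_1}.
\]
For small $\varepsilon$ this gives $K\subset B_C$, with $C$ independent of $\varepsilon$. Then $|M|_\gamma\simeq1$, and $\delta\le C\varepsilon$ by \eqref{small}. Let $y$ be given by Lemma \ref{lem:reilly} and put $f=s_y-1$. With norms taken in $L^2(d\mu_\gamma)$, we have $\|f\|^2\le C\delta\le C\varepsilon$.

\emph{Step 2: $c\le s_y\le C$.} Since $\int_M(y\cdot\nu)^2\dm\ge c|y|^2$, the point $y$ is bounded. This gives the upper bound.

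For the lower bound let $r=\min\{1/(4\sigma),\frac12\min h\}$, and suppose that $y+B_r\not\subset K$. If $y\in K$, choose $x_1\in M$ with $|x_1-y|\le r$. If $y\notin K$, let $x_1\in M$ lie on the segment from $0$ to $y$. In both cases $(X-y)\cdot\nu\le2r$ on $M\cap(x_1+B_r)$. In the second case this holds because $x_1\cdot\nu\ge h-r>0$ there, so that $y\cdot\nu\ge x_1\cdot\nu$.

Thus $f\le-\frac12$ on this set. Its area is at least $c$, because $M$ is a radial graph with bounded Lipschitz constant. For small $\varepsilon$ this contradicts $\|f\|^2\le C\varepsilon$. We now fix $\varepsilon$.

\emph{Step 3: conclusion.} By Step 2 there is $L=L(n,\sigma)$ such that $(E^\alpha-s_y)(E-1)\ge c|E-1|$ wherever $|E-1|\ge L/\alpha$. We may assume $\alpha\ge2L$. Where $|E-1|\le L/\alpha$ we have
\[
 (E^\alpha-s_y)(E-1)\ge c\alpha(E-1)^2-|f||E-1|\ge\frac{c\alpha}2(E-1)^2-\frac C\alpha f^2 .
\]
So, with $S=\int\Theta(E-1)\dmg$, we get $J\ge cS-C\alpha^{-1}\|f\|^2$. Next split the last integral in \eqref{delta} according to whether $|E-1|\le1$. Since $|f|\le C$,
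\[
 \|f\|^2\le C\delta\le CS^{1/2}\|f\|+CS .
\]
Hence $\|f\|^2\le CS$. As $\alpha\ge C_1\log2$, we obtain $J\ge cS$ when $C_1$ is large. \qed

\medskip
The next lemma will give the rate of convergence.

\begin{lem}\label{lem:deficit}
If $\bar E=1$, $K\subset B_N$ and $E\le N$, then $\cI(K)-1\le C_N\int_M(E-1)^2\dmg$.
\end{lem}
\begin{proof}
Lemma \ref{lem:reilly} and \eqref{delta} give $0\le\delta\le C_N\|E-1\|^2$. By \eqref{mink},
\[
 \frac1{n(n-1)}\int_M\sum_i(\kappa_i-E)^2s\dmg=\int_M(E^2-E_2)s\dmg=\int_M(E-1)^2s\dmg+\delta .
\]
Hence $\sum_i\|\kappa_i-1\|^2\le C_N\|E-1\|^2$. The $\kappa_i$ are bounded, so $E_n\ge1+n(E-1)-C_N\sum_i(\kappa_i-1)^2$. Integration yields $(n+1)|W|\ge|M|_\gamma-C_N\|E-1\|^2$. Finally, $\cI=|M|_\gamma/((n+1)|W|)$ when $\bar E=1$.
\end{proof}

\section{The Gauss map parametrization}\label{sec:gauss}
In this section $\alpha\ge1$ is arbitrary. We use the Euclidean Gauss map rather than the anisotropic one. The errors caused by the anisotropy are then of lower order where a principal radius is large.

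\subsection{Evolution equations}
Regard $h$ as a function of the normal $z\in\Sph^n$, and let $\nabla$ be the connection of the sphere. Then $X=\nabla h+hz$, and the principal radii are the eigenvalues of the Codazzi tensor $\rr=\nabla^2h+hg$. Put $b=\rr^{-1}$ and $A=\gamma^{1/\alpha}A_\gamma$. The flow \eqref{flow} is equivalent to
\begin{equation}\label{flow-h}
 \pt_th=-\Phi,\qquad \Phi=\gamma F=G^\alpha,\qquad G=\tfrac1n\tr(Ab).
\end{equation}
The function $1/G$ is a harmonic mean of eigenvalues, and is concave in $\rr$. Hence \eqref{flow-h} is a concave parabolic equation, and a unique solution exists for a short time. In an orthonormal frame define
\[
 a=\frac\alpha nG^{\alpha-1},\qquad \Phi^{ij}=a\,(bAb)^{ij},\qquad \cT=\sum_i\Phi^{ii},\qquad \cP=\pt_t-\Phi^{ij}\nabla_i\nabla_j ,
\]
and write $|U|_\Phi^2=\Phi^{ij}U_iU_j$. By \eqref{class}, the tensors $A$, $A^{-1}$, $\nabla A$ and $\nabla^2A$ are bounded by $Q$. Thus
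\begin{equation}\label{T}
 |b|\le QG,\qquad Q^{-1}\alpha\Phi G\le\cT\le Q\alpha\Phi G,\qquad \Phi^{ij}\rr_{ij}=\alpha\Phi .
\end{equation}

\begin{lem}\label{lem:ev}
Along \eqref{flow-h} we have
\begin{equation}\label{ev1}
 \cP\Phi=\cT\Phi,\qquad \cP h=\cT h-(1+\alpha)\Phi,\qquad |\cP X|\le Q\alpha\Phi,
\end{equation}
and $|\nabla(X\cdot e)|_\Phi^2\le Qa$ for every constant unit vector $e$.

Suppose that $e_1$ is a unit eigenvector of $\rr$ at some point. Extend it by parallel transport along radial geodesics, independently of time, and put $\hat r=\rr(e_1,e_1)$. Then at that point, for every $\varepsilon\in(0,1]$,
\begin{equation}\label{ev2}
 \cP\log\hat r\le-\cT-(1-\varepsilon)|\nabla\log\hat r|_\Phi^2+\frac{Q\alpha\Phi}{\varepsilon\hat r}.
\end{equation}
\end{lem}
\begin{proof}
The first two identities follow from $\pt_t\rr=-\nabla^2\Phi-\Phi g$ and \eqref{T}. Next, $\nabla_iX=\rr_{ik}e_k$, which gives the gradient bound. Moreover $\nabla_i\nabla_jX=\nabla_k\rr_{ij}e_k-\rr_{ij}z$ and $\pt_tX=-\nabla\Phi-\Phi z$. The terms containing $\nabla\rr$ cancel, leaving
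\[
 \cP X=(\alpha-1)\Phi z-a\tr(b\nabla_kA)\,e_k .
\]

For \eqref{ev2}, put $S=b^{1/2}(\nabla_1\rr)\,bA^{1/2}$. Differentiating $G$ twice, we find
\[
 n\nabla_1\nabla_1G=\tr(b\nabla_1\nabla_1A)-2\tr\big(A^{-1/2}(\nabla_1A)b^{1/2}S\big)-\tr(bAb\,\nabla_1\nabla_1\rr)+2|S|^2 .
\]
The first two terms on the right are together at least $-\varepsilon|S|^2-QG/\varepsilon$. Since $\alpha\ge1$, we have $\nabla_1\nabla_1\Phi\ge\alpha G^{\alpha-1}\nabla_1\nabla_1G$. Therefore
\[
 \pt_t\hat r\le\Phi^{ij}\nabla_1\nabla_1\rr_{ij}-(2-\varepsilon)a|S|^2+Q\alpha\Phi/\varepsilon .
\]
The Codazzi and Ricci identities on the sphere give
\[
 \Phi^{ij}\nabla_1\nabla_1\rr_{ij}=\Phi^{ij}\nabla_i\nabla_j\hat r+\alpha\Phi-\cT\hat r .
\]
Keeping only the first row of $S$ and using $\nabla_1\rr_{1i}=\nabla_i\hat r$, we get $a|S|^2\ge|\nabla\hat r|_\Phi^2/\hat r$. These three relations imply \eqref{ev2}.
\end{proof}

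\subsection{Contraction to a point}
The next two results use standard methods, due to Tso \cite{Tso85} and Andrews \cite{And94}.

\begin{prop}\label{prop:point}
The solution of \eqref{flow} remains smooth and strictly convex on a finite maximal interval $[0,T)$, and $K_t$ shrinks to a point as $t\to T$.
\end{prop}
\begin{proof}
Here constants may depend on the solution. Comparison with \eqref{rho} shows $T<\infty$. By \eqref{ev1}, $\min\Phi$ is nondecreasing, so $G\ge c$. At a maximum point of the largest principal radius, \eqref{T} and \eqref{ev2} give $\pt_t\log\hat r\le\alpha\Phi(Q/\hat r-G/Q)$. Hence $\rr\le R_0g$ for some $R_0$.

Suppose that all $K_t$ contain a fixed ball, say $B_r$. At a maximum point of $Z=\Phi/(h-r/2)$, \eqref{ev1} and \eqref{T} give
\[
 \pt_tZ\le(1+\alpha)Z^2-\frac{r\cT Z}{2h-r}\le(1+\alpha)Z^2-cZ^{2+1/\alpha}.
\]
So $\Phi$ is bounded, and $\rr$ is bounded above and below. The Krylov--Evans and Schauder estimates \cite{Lieb96} then extend the solution beyond $T$, a contradiction. Thus the inradius tends to zero.

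By Blaschke's rolling theorem, $K_t$ is an intersection of balls of radius $R_0$. It therefore contains a ball of radius $(\operatorname{diam}K_t)^2/(8R_0)$, and the diameter tends to zero as well.
\end{proof}

\begin{lem}\label{lem:harnack}
If $T/2\le t\le t'<T$, then $F(z,t)\le2F(z,t')$ for all $z\in\Sph^n$.
\end{lem}
\begin{proof}
Differentiate $\cP\Phi=\cT\Phi$ in time. The concavity of $1/G$ gives $\cP\Phi_t\ge\cT\Phi_t+\frac{1+\alpha}\alpha\Phi_t^2/\Phi$. So $u=\Phi_t/\Phi$ satisfies
\[
 \cP u\ge2\Phi^{ij}\nabla_iu\,\nabla_j\log\Phi+\frac{1+\alpha}\alpha u^2 .
\]
By the maximum principle $u\ge-\alpha/((1+\alpha)t)$. Thus $t^{\alpha/(1+\alpha)}\Phi$ is nondecreasing.
\end{proof}

\subsection{The rescaled flow}
Take the final point as the origin, and put $\tau=-\log\rho(t)$. From here until the end of \S\ref{sec:conv}, $K=K_\tau$ denotes the rescaled body $K_t/\rho(t)$, and all geometric quantities refer to it. Its boundary moves with velocity $(s-F)\nu_\gamma$, up to tangential terms. We consider only times $\tau\ge\tau_0$, where $\tau_0$ corresponds to $t=T/2$.

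The origin is an interior point of $K_\tau$. The original bodies are nested, so
\begin{equation}\label{nested}
 K_{\tau'}\subset e^{\tau'-\tau}K_\tau\qquad\text{for }\tau'\ge\tau .
\end{equation}
The solution of \eqref{flow} starting from $K_\tau$ shrinks to the origin at time $1/(1+\alpha)$. Comparison with \eqref{rho} gives
\begin{equation}\label{radii}
 r_-(K_\tau)\le1\le r_+(K_\tau).
\end{equation}
Before rescaling, $s(z,t)=\int_t^TF(z,t')\,dt'\ge\frac12(T-t)F(z,t)$ by Lemma \ref{lem:harnack}. After rescaling this yields
\begin{equation}\label{Fs}
 F\le4\alpha s .
\end{equation}
Finally, with $\cP=\pt_\tau-\Phi^{ij}\nabla_i\nabla_j$, Lemma \ref{lem:ev} becomes
\begin{equation}\label{ev3}
\begin{gathered}
 \cP\Phi=(\cT-\alpha)\Phi,\qquad |\cP X-X|\le Q\alpha\Phi,\\
 \cP\log\hat r\le1-\cT-(1-\varepsilon)|\nabla\log\hat r|_\Phi^2+\frac{Q\alpha\Phi}{\varepsilon\hat r}.
\end{gathered}
\end{equation}

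\section{An interior estimate for the principal radii}\label{sec:int}
We show here that a speed bound in a large ball eventually forces a lower bound on the smallest Euclidean principal curvature $\lambda_{\min}$. The bound does not depend on the initial hypersurface, and it is polynomial in $\alpha$ and $\Gamma$.

\begin{prop}\label{prop:int}
There is $q_0=q_0(n,\sigma)$ with the following property. Let $\alpha\ge7$, $F_0\ge1$, $\Omega=\alpha\Gamma F_0$ and $R\ge\Omega^{q_0}$. Suppose that $F\le F_0$ on $M_\tau\cap B_{2R}$ for all large $\tau$. Then, for all large $\tau$,
\[
 F\le\Omega^{q_0}\lambda_{\min}\qquad\text{on }M_\tau\cap B_{R/2}.
\]
\end{prop}
\begin{proof}
Put $\varphi=\delta\sqrt\Phi$ with $\delta=\Omega^{-q_1}$. By \eqref{T} we can choose $q_1=q_1(n,\sigma)$ so that $\varphi\le1$ and $\varphi\cT\le1$ on $M\cap B_{2R}$. On the set where $|X|<2R$ and
\[
 \zeta:=1+\varphi-|X|^2/R^2>0,
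\]
consider $\omega=\log(\Phi\zeta^2/\lambda_{\min})$. On this set $\zeta\le2$ and $|X|\le\sqrt2R$. So $\omega\to-\infty$ at its boundary, and $\omega$ attains its spatial maximum whenever the set is nonempty.

At a maximum point we may replace $1/\lambda_{\min}$ by the smooth function $\hat r$ of Lemma \ref{lem:ev}, which touches it from below. Put $U=\nabla\log\Phi$ and $V=\nabla\log\zeta$, so that $\nabla\log\hat r=-U-2V$. All inner products below are taken with respect to $\Phi^{ij}$. We apply \eqref{ev3} with $\varepsilon=\varphi/4$. The terms containing $\cT$ cancel, and
\begin{equation}\label{om}
 \pt_\tau\omega\le1-\alpha+\frac{Q\alpha\Phi}{\varphi\hat r}+\Big[|U|^2+2|V|^2-(1-\varepsilon)|U+2V|^2\Big]+\frac{2\cP\zeta}\zeta .
\end{equation}
We have $\zeta V=\frac12\varphi U-R^{-2}\nabla|X|^2$, and $\big|\nabla|X|^2\big|\le Q\sqrt a\,R$. Since $\varepsilon\le\frac14$, the square bracket is at most
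\[
 \varepsilon|U|^2-4(1-\varepsilon)\langle U,V\rangle\le\varepsilon|U|^2+\frac1\zeta\Big(-\varphi|U|^2+\frac{Qa}{\varphi R^2}\Big).
\]
Also, by \eqref{ev3},
\[
 \cP\zeta\le\frac12\varphi\cT+\frac14\varphi|U|^2-\frac{2|X|^2}{R^2}+\frac{Q\alpha\Phi}R+\frac{Qa}{R^2}.
\]
The total coefficient of $|U|^2$ in \eqref{om} is therefore $\varepsilon-\varphi/(2\zeta)\le0$. Using $|X|^2/R^2\ge1-\zeta$, we arrive at
\[
 \pt_\tau\omega\le5-\alpha+\frac{Q\alpha\Phi^{3/2}}{\delta\,\Phi\hat r}+\frac1\zeta\Big(\varphi\cT+\frac{Q\alpha\Phi}R+\frac{Qa}{\varphi R^2}-4\Big).
\]
Now $a/\varphi=\alpha\Phi^{1/2-1/\alpha}/(n\delta)$ is bounded by a fixed power of $\Omega$. So the last bracket is negative if $q_0$ is large. Since $\Phi\hat r\ge e^\omega/4$, there is $q_2=q_2(n,\sigma)$ such that $\pt_\tau\omega\le6-\alpha\le-1$ at any maximum point where $e^\omega\ge\Omega^{q_2}$.

Hence $e^\omega\le\Omega^{q_2}$ for all large $\tau$. On $M\cap B_{R/2}$ we have $\zeta\ge\frac34$, and the proposition follows after enlarging $q_0$.
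\end{proof}

\section{A localized isoperimetric functional}\label{sec:loc}
In this section and in \S\ref{sec:cyl} we assume $\alpha\ge C_0\log\Gamma$, and we put
\[
 \Lambda=(\alpha\Gamma)^p,\qquad \varepsilon=\frac{\log\Lambda}\alpha .
\]
The exponent $p\ge2$ will be large, depending on $n$ and $\sigma$. The constant $C_0$ is chosen after $p$. Since $\alpha\ge C_0\log2$ and $\varepsilon\le p(\alpha^{-1}\log\alpha+C_0^{-1})$, we can make $\varepsilon$ as small as we wish. None of the constants $C,c,Q$ depends on $p$ or $C_0$. Note that $1/\alpha\le\varepsilon$ and $\alpha/\Lambda\le\varepsilon$.

By \eqref{Fs}, $E\le(4\alpha\sigma|X|)^{1/\alpha}$. Hence
\begin{equation}\label{Eup}
 E\le1+C\varepsilon(1+|X|/\Lambda)\quad\text{on }M .
\end{equation}
In particular $E\le2$ and, by \eqref{HE}, $H\le Q$ on $M\cap B_{2\Lambda}$.

\subsection{The functional and its evolution}
Let $K^\Lambda=K\cap B_\Lambda$, let $h^\Lambda$ be its support function, and let $\cA$ be its Euclidean perimeter. By \eqref{john} and \eqref{radii}, $|K^\Lambda|\le C\cA$. For $u\ge1$ we have $K\cap B_{u\Lambda}\subset uK^\Lambda$. With \eqref{cone}, this gives
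\begin{equation}\label{growth}
 |M\cap B_{u\Lambda}|+|K\cap B_{u\Lambda}|+\int_{M\cap B_{u\Lambda}}\big(h+|y\cdot\nu|\big)\dm\le Cu^{n+1}\cA\qquad(y\in K^\Lambda).
\end{equation}
The cone over $K\cap\pt B_\Lambda$ lies in $K^\Lambda$, so $|K\cap\pt B_\Lambda|\le C\cA/\Lambda$. Therefore
\begin{equation}\label{half}
 |M\cap B_\Lambda|\ge\cA/2 .
\end{equation}
Define
\[
 \chi(x)=\exp\Big(-\sqrt{1+|x|^2/\Lambda^2}\Big),\qquad \cF=m(\chi),\qquad \cD=\int_M(1-E)_+\,s\chi\dmg .
\]
Summing \eqref{growth} over integers $u$, we see that $\int_M(1+s)\chi^{1/2}\dmg$ and $\int_K\chi^{1/2}$ are at most $C\cA$. In particular $|\cF|\le C\cA$.

\begin{lem}\label{lem:dF}
Along the rescaled flow, $\cF'\le-n\cD+C\varepsilon\cA$.
\end{lem}
\begin{proof}
Use \eqref{dm} with $f=s-F$. Where $E\le1$ we have $F(1-E)\le1/\alpha$, so that $(s-F)(E-1)\le-s(1-E)+\varepsilon$. Where $E>1$, \eqref{Eup} gives $(s-F)(E-1)\le C\varepsilon s(1+|X|/\Lambda)$. Finally $|s-F||D\chi|\le5\alpha s\chi/\Lambda\le5\varepsilon s\chi$ by \eqref{Fs}. Now integrate.
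\end{proof}

Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For a unit vector $e$ and $1\le w\le\Lambda$ put
\[
 \psi_{e,w}(x)=\eta(|x|/\Lambda)\,\eta(|x\cdot e|/w).
\]
The next lemma uses the future of the solution.

\begin{lem}\label{lem:area}
Let $\psi=\psi_{e,w}$, or let $\psi=\chi$ and $w=\Lambda$. Then
\[
 \int_M\psi\dmg\le(n+1)m(\psi)+C\cD+C(\varepsilon+w^{-1})\cA .
\]
\end{lem}
\begin{proof}
The function $\hat\psi=-x\cdot D\psi$ is nonnegative. Moreover $\psi\le C\chi$ and $\hat\psi+w|D\hat\psi|+w|D\psi|\le C\chi^{1/2}$.

Let $\hat M_t$, $0\le t<1/(1+\alpha)$, be the solution of \eqref{flow} starting from $M$. By \eqref{dm} and the inequality $F(1-E)\le1$,
\[
 \frac d{dt}m(\hat\psi)\le n\int_{\hat M_t}\hat\psi\dmg+\sigma\int_{\hat M_t}F|D\hat\psi|\dmg .
\]
The first integral is at most $C\cA$, because $|\hat M_t\cap B_{u\Lambda}|\le u^n\cA$ by the monotonicity of the perimeter. The hypersurfaces $\hat M_t$ sweep out $K$, so the time integral of the second is $\int_K|D\hat\psi|\le C\cA/w$. Since $m(\hat\psi)\to0$ at the final time, at $t=0$ we have
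\[
 m(\hat\psi)\ge-C(\alpha^{-1}+w^{-1})\cA .
\]
On the other hand, \eqref{fv} with $\xi=\psi x$ reads
\[
 \int_M\psi\dmg=(n+1)m(\psi)-m(\hat\psi)+n\int_M(1-E)s\psi\dmg-\int_Ms\,D\psi\cdot\nu_\gamma\dmg .
\]
The lemma follows.
\end{proof}

\subsection{The shape of the body when $\cD$ is small}
We first show that a long direction of $K$ cannot come to an end at scale $\Lambda$ unless $\cD$ is comparable to $\cA$.

\begin{lem}\label{lem:end}
Let $L\ge1$, let $e$ be a unit vector, and suppose that $w:=\max\{h^\Lambda(e),h^\Lambda(-e)\}\ge1$. If some $y\in K^\Lambda$ satisfies
\begin{equation}\label{end}
 -L\,y\cdot e\ \ge\ 2w+(2+L|y|/\Lambda)\,h^\Lambda(e),
\end{equation}
then $\cA\le C_L\big(\cD+(\varepsilon+w^{-1})\cA\big)$, where $C_L$ depends only on $n$, $\sigma$ and $L$.
\end{lem}
\begin{proof}
Let $\psi=\psi_{e,w}$, which equals $1$ on $K^\Lambda$. We claim that $\psi(x+Ly)=0$ for all $x\in K$. We may suppose $|x+Ly|\le2\Lambda$. Then $x\in uK^\Lambda$ with $u=2+L|y|/\Lambda$, and \eqref{end} gives $(x+Ly)\cdot e\le-2w$. This proves the claim.

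Consequently $\phi(x)=\int_0^L\psi(x+\lambda y)\,d\lambda$ satisfies $y\cdot D\phi=-\psi$ on $K$. It is supported in $B_{(L+2)\Lambda}$, with $0\le\phi\le C_L\chi$ and $|D\phi|\le C_L/w$. By \eqref{fv} with $\xi=\phi y$,
\[
 m(\psi)=\int_M\big(n(1-E)\phi-D\phi\cdot\nu_\gamma\big)\,y\cdot\nu\dm .
\]
Where $E\le1$ we use $y\cdot\nu\le h$, and where $E>1$ we use \eqref{Eup}. With \eqref{growth} this gives
\[
 m(\psi)\le C_L\big(\cD+(\varepsilon+w^{-1})\cA\big).
\]
Now apply Lemma \ref{lem:area} and \eqref{half}.
\end{proof}

\begin{defn}
We say that $K$ has \emph{type} $(d,N)$ if there is a $d$-dimensional linear subspace $\Pi$ such that
\begin{equation}\label{type}
 K^\Lambda\subset\Pi+B_N\qquad\text{and}\qquad \Pi\cap B_{\Lambda/N}\subset K^\Lambda+B_N .
\end{equation}
\end{defn}

\begin{prop}\label{prop:type}
We always have $\cA\ge Q^{-1}$. Moreover, there are constants $\delta_0>0$ and $N\ge2$, depending only on $n$ and $\sigma$, with the following property. If $\cD\le\delta_0\cA$, then $K$ has type $(d,N)$ for some $d\in\{0,\dots,n\}$, and
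\begin{equation}\label{band}
 Q^{-1}\Lambda^d\le\cF\le C\Lambda^d .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{radii}, every point of $K$ lies within distance $\sigma$ of $M$. The principal curvatures are at most $Q$ on $M\cap B_{2\Lambda}$. Hence each unit ball centred on $M\cap B_\Lambda$ contains a part of $M$ of area at least $Q^{-1}$. As $0\in K$, this gives $\cA\ge Q^{-1}$.

Let $L_1=14(n+1)$. Choose $w_0\ge1$ large, and $\delta_0$ and $\varepsilon$ small, so that the conclusion of Lemma \ref{lem:end} is impossible when $L\in\{6,L_1\}$, $w\ge w_0$ and $\cD\le\delta_0\cA$. Then \eqref{end} fails in all these cases.

Suppose that $w=h^\Lambda(-e)\ge\max\{w_0,h^\Lambda(e)\}$. Take $L=6$ and $y\in K^\Lambda$ with $-y\cdot e=w$. The failure of \eqref{end} gives $6w<2w+8h^\Lambda(e)$. So $h^\Lambda(-e)\le2h^\Lambda(e)+w_0$ for every unit vector $e$. Equivalently,
\begin{equation}\label{sym}
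 S:=\operatorname{conv}(K^\Lambda\cup-K^\Lambda)\subset2K^\Lambda+B_{w_0}.
\end{equation}

We claim that no semi-axis $a$ of the John ellipsoid of $S$ lies in $[4w_0,\Lambda/L_1]$. Otherwise let $e$ be its direction. Then $w=\max\{h^\Lambda(\pm e)\}$ lies in $[a,(n+1)a]$. By \eqref{sym} there is $y\in K^\Lambda$ with $|2y+ae|\le a/4$. Thus $L_1|y|\le\Lambda$ and
\[
 -L_1\,y\cdot e\ge\tfrac38L_1a\ge5w .
\]
So \eqref{end} holds with $L=L_1$, a contradiction.

Let $\Pi$ be spanned by the axes with $a>\Lambda/L_1$. The claim and \eqref{sym} give \eqref{type} with $N=N(n,\sigma)$. If $d=n+1$, then $B_{\Lambda/N-N}\subset K$, contrary to \eqref{radii}. So $d\le n$.

The first inclusion in \eqref{type} gives $\cA\le C\Lambda^d$. By the second, every point of $\Pi\cap B_{\Lambda/N}$ is within distance $N+\sigma$ of $M$. So there are at least $c\Lambda^d$ disjoint unit balls in $B_\Lambda$ centred on $M$, and $\cA\ge Q^{-1}\Lambda^d$. Finally, after decreasing $\delta_0$ and $\varepsilon$, Lemma \ref{lem:area} with $\psi=\chi$ gives $\cF\ge c\cA$. This proves \eqref{band}.
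\end{proof}

\subsection{The type is eventually constant}

\begin{prop}\label{prop:const}
There are $d\in\{0,\dots,n\}$ and $N_1=\Gamma^q$, with $q=q(n,\sigma)$, such that $K_\tau$ has type $(d,N_1)$ for all large $\tau$.
\end{prop}
\begin{proof}
Let $\mathcal G$ be the closed set of times at which $\cD\le\delta_0\cA$. If $\varepsilon$ is small, Lemma \ref{lem:dF} gives
\begin{equation}\label{decay}
 \cF'\le-\delta_0\cA\le-c\max\{|\cF|,Q^{-1}\}\qquad\text{outside }\mathcal G .
\end{equation}
Since $|\cF|\le C\Lambda^n$, the set $\mathcal G$ is unbounded.

Let $I_d$ be the interval in \eqref{band}. For large $p$ the intervals $I_0,\dots,I_n$ are disjoint. By Proposition \ref{prop:type} and \eqref{decay}, $\cF'<0$ whenever $\cF$ lies outside their union. So $\cF$ cannot cross a gap between them in the upward direction. It follows that, for some fixed $d$, we have $\cF\in I_d$ and $K_\tau$ has type $(d,N)$ at all large times in $\mathcal G$.

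Let $(\tau_-,\tau_+)$ be a late component of the complement of $\mathcal G$. On it $\cF$ stays in $I_d$ and $(\log\cF)'\le-c$. Hence $\lambda:=e^{\tau_+-\tau_-}\le Q$. For $\tau\in(\tau_-,\tau_+)$, \eqref{nested} gives $\lambda^{-1}K_{\tau_+}\subset K_\tau\subset\lambda K_{\tau_-}$. If $\Pi_\pm$ are the subspaces at the times $\tau_\pm$, then
\[
 K_\tau^\Lambda\subset\Pi_-+B_{\lambda N},\qquad \Pi_+\cap B_{\Lambda/(\lambda N)}\subset K_\tau^\Lambda+B_N .
\]
In particular every unit vector of $\Pi_+$ is within distance $2\lambda^2N^2/\Lambda$ of $\Pi_-$. The two subspaces have the same dimension, so the same holds with their roles exchanged. Therefore $K^\Lambda_\tau\subset\Pi_++B_{3\lambda^2N^2}$, and $K_\tau$ has type $(d,3\lambda^2N^2)$.
\end{proof}

\section{Smooth convergence}\label{sec:conv}
In this section we complete the proof of Theorem \ref{thm-1}.

\subsection{Exclusion of cylinders}\label{sec:cyl}

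\begin{prop}\label{prop:cyl}
If $\alpha\ge C_0\log\Gamma$, then $d=0$ in Proposition \ref{prop:const}, and $2\cI(K_\tau)\le Q$ for all large $\tau$.
\end{prop}
\begin{proof}
We consider only large $\tau$. Let $\pi$ be the orthogonal projection onto the subspace $\Pi$ at time $\tau$. At a point $X\in M$ with $|X|\le\Lambda/(2N_1)$, \eqref{type} gives
\[
 \frac\Lambda{N_1}|\pi\nu|-N_1\le h\le\frac\Lambda{2N_1}|\pi\nu|+N_1 .
\]
Hence $h\le3N_1$ at such points, and $F\le F_0:=12\alpha\sigma N_1$ by \eqref{Fs}. Let $R=\sqrt\Lambda$. If $p$ is large, Proposition \ref{prop:int} applies and yields
\begin{equation}\label{Flam}
 F\le(\alpha\Gamma)^q\lambda_{\min}\qquad\text{on }M\cap B_{R/2},
\end{equation}
with $q=q(n,\sigma)$ independent of $p$.

Suppose that $d\ge1$. Put $R_1=R/4$, $\psi=\eta(|x|/R_1)$ and $v=|K\cap B_{R_1}|$. The weighted volume $\mathcal V=\int_K\psi$ satisfies $v\le\mathcal V\le2^{n+1}v$ and
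\begin{equation}\label{dV}
 \mathcal V'=\int_M(s-F)\psi\dmg .
\end{equation}
We estimate the two terms separately.

Since $d\ge1$, there is a unit vector $e$ with $R_1e\in K$. On $M$ we have
\[
 \dv_M\big(\psi\,(e\cdot\nu)\,e^T\big)=\psi\,\cW e^T\cdot e^T-\psi H(e\cdot\nu)^2+(e\cdot\nu)\,e^T\cdot\nabla\psi ,
\]
and $\lambda_{\min}\le\cW e^T\cdot e^T+H(e\cdot\nu)^2$. We integrate, and use $H\le Q$ together with \eqref{cone} for $y=R_1e$. This gives
\[
 \int_M\psi\lambda_{\min}\dm\le Q\int_{M\cap B_{2R_1}}|e\cdot\nu|\dm\le\frac{Qv}{R_1}.
\]
By \eqref{Flam} we conclude that
\begin{equation}\label{out}
 \int_MF\psi\dmg\le\frac{Q(\alpha\Gamma)^q}{R_1}\,v .
\end{equation}

For $z\in\Pi$, let $f(z)$ be the $(n+1-d)$-dimensional volume of $K^\Lambda\cap\pi^{-1}(z)$. By \eqref{type}, $\pi K^\Lambda$ contains $\Pi\cap B_{\Lambda/N_1-N_1}$, and hence $\Pi\cap B_{2R_1}$. By Brunn's theorem $f^{1/(n+1-d)}$ is concave there, so $f\simeq f(0)$ on $\Pi\cap B_{R_1}$. The slices lie within distance $N_1$ of $\Pi$. Thus
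\[
 |K\cap B_r|\simeq r^df(0)\qquad\text{for }2N_1\le r\le R_1 .
\]
For a constant $L\ge1$, the set $\{x\in K\cap B_{R_1/L}:Lx\notin K\}$ therefore has volume at least $(cL^{-d}-L^{-n-1})v$. Since $d\le n$, we can fix $L=L(n,\sigma)$ so that this is at least $cv$. The set lies in the cone over $M\cap B_{R_1}$ with vertex at the origin. Consequently
\begin{equation}\label{in}
 \int_Ms\psi\dmg\ge\int_{M\cap B_{R_1}}h\dm\ge cv .
\end{equation}

We now fix $p$ so large that the right side of \eqref{out} is at most half that of \eqref{in}. Then \eqref{dV} gives $\mathcal V'\ge c\mathcal V$ for all large $\tau$. This is impossible, since $0<\mathcal V\le|B_{2R_1}|$. Hence $d=0$.

It follows that $K\subset B_{N_1}$ and $E\le2$ on $M$. By \eqref{mink}, $|M|_\gamma\le2(n+1)|K|$. Therefore $\cI\le2^{n+1}|K|/|W|\le Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1}}
Existence and contraction to a point follow from Proposition \ref{prop:point}. If $C_0$ is large, then $\alpha\ge7$, and at some time
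\begin{equation}\label{enter}
 \alpha>C_1\log(2\cI).
\end{equation}
Indeed, if the minimum in \eqref{hyp} is $2\cI(K_0)$, then \eqref{enter} holds initially. If it is $\Gamma$, then \eqref{enter} follows from Proposition \ref{prop:cyl}. By \eqref{dI} and Theorem \ref{thm-3}, $\cI$ is nonincreasing as long as \eqref{enter} holds. So \eqref{enter} persists.

From now on constants may depend on $\alpha$, $\gamma$ and $K_0$, and $\tau$ is large. By \eqref{john} and \eqref{radii}, the quantities $r_\pm$, $|M|_\gamma$ and $\bar E$ are bounded above and below. Since $0\in K$, the function $s$ is bounded, and then so is $E$ by \eqref{Fs}. Theorem \ref{thm-3} and Lemma \ref{lem:deficit} give
\[
 \frac d{d\tau}\log\cI\le-c\int_M(E-\bar E)^2\dmg\le-c(\cI-1).
\]
Thus $\cI-1\le Ce^{-c\tau}$. By \eqref{diskant} and \eqref{radii}, $|r_\pm-1|\le Ce^{-c\tau}$.

Choose $y_\pm$ with $y_-+r_-W\subset K\subset y_++r_+W$. The flow \eqref{flow} takes $K$ to the origin in time $1/(1+\alpha)$. By comparison,
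\[
 0\in y_++(r_+^{1+\alpha}-1)^{1/(1+\alpha)}W .
\]
Also $|y_+-y_-|\le C(r_+-r_-)$. Hence $y_\pm$ are exponentially small, and
\begin{equation}\label{C0}
 \|s-1\|_{C^0(\Sph^n)}\le Ce^{-c\tau}.
\end{equation}

Next we bound the speed from below. In the original variables, let $t$ be close to $T$ and define $t'$ by $T-t'=2(T-t)$. Lemma \ref{lem:harnack} and \eqref{C0} give
\[
 2(T-t)F(z,t)\ge s(z,t')-s(z,t)=\big(2^{1/(1+\alpha)}-1+o(1)\big)\rho(t).
\]
So $F\ge c$ for the rescaled flow. Proposition \ref{prop:int}, with $R$ large, now gives $\lambda_{\min}\ge c$.

The principal curvatures are thus bounded above and below, and the concave equation $\pt_\tau h=h-\Phi$ is uniformly parabolic. The Krylov--Evans and Schauder estimates \cite{Lieb96} bound $h$ in every $C^k(\Sph^n)$, uniformly in $\tau$. Interpolation with \eqref{C0} shows that $h\to\gamma$ exponentially in every $C^k(\Sph^n)$. \qed

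\section{Failure of convergence below the threshold}\label{sec:ex}
In this section we prove Theorem \ref{thm-2}, working with the unrescaled flow. The Wulff shape will have an almost cylindrical side. A barrier for the height of the point with a given normal then shows that a long body stays long.

\subsection{The Wulff shape and the barrier}
All bodies here are invariant under rotations about the $x_{n+1}$-axis and under reflection in $\{x_{n+1}=0\}$. By uniqueness, the flow preserves these symmetries.

Let $\theta\in[0,\pi/2]$ be the latitude of the normal, and denote $\theta$-derivatives by primes. Write $\rr=h''+h$ for the radius of curvature of the profile curve. The boundary point with latitude $\theta$ has height $Z=h\sin\theta+h'\cos\theta$ and distance $Y=h\cos\theta-h'\sin\theta$ from the axis. Equivalently,
\begin{equation}\label{YZ}
 Z(\theta)=\int_0^\theta\rr\cos\varphi\,d\varphi,\qquad Y(\theta)=\int_\theta^{\pi/2}\rr\sin\varphi\,d\varphi .
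\end{equation}
The remaining principal radii equal $Y/\cos\theta$.

Put $\ell=\Gamma^{1/13}$ and $\delta=\ell^{-4}$. We assume that $\ell\ge24n$. Fix a smooth even function $\beta$, supported in $(-1,1)$, with $0\le\beta\le2$ and $\int_0^1\beta=1$. Let $W$ be the body whose profile has radius of curvature
\[
 w(\theta)=1+\delta^{-1}\beta(\theta/\delta),
\]
and denote the corresponding functions \eqref{YZ} by $Z_W$ and $Y_W$. This body is smooth, since $w$ is even and $\pt W$ is spherical near the poles. We have
\[
 \cos\theta\le Y_W\le1+\delta,\qquad \sin\theta\le Z_W\le2,\qquad Z_W(\delta)\ge\tfrac12 .
\]
Hence $1\le\gamma\le3$ and $A_\gamma\ge g$. From $\gamma''+\gamma=w$ we get $\|\gamma\|_{C^4}\le C\delta^{-3}=C\ell^{12}$. So \eqref{class} holds with $\sigma=3$ when $\Gamma$ is large. For any body of the above symmetry,
\[
 nE=\kappa_1+(n-1)\kappa_2,\qquad \kappa_1=w/\rr,\qquad \kappa_2=Y_W/Y .
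\]

Define a continuous, piecewise smooth function by
\[
 k(\theta)=\begin{cases}\ell^{-1}-\ell^2\theta^2/\delta,&0\le\theta\le\delta,\\ k(\delta)+\theta-\delta,&\delta\le\theta\le\pi/2 .\end{cases}
\]
Then $1/(2\ell)\le k\le2$ everywhere, $k\le1/\ell$ on $[0,\delta]$, and $k\ge\theta$ on $[\delta,\pi/2]$. Let $Z_*$ and $Y_*$ be given by \eqref{YZ} with $w/k$ in place of $\rr$. The bounds on $k$ imply
\begin{equation}\label{star}
\begin{gathered}
 Y_*\ge\tfrac12Y_W,\qquad \tfrac12\le Y_*(0)\le2,\qquad Z_*\le6\ell^5\sin\theta,\\
 Z_*\ge\ell Z_W\ \text{ on }[0,\delta],\qquad Z_*\ge\ell/2\ \text{ on }[\delta,\pi/2].
\end{gathered}
\end{equation}

\begin{lem}\label{lem:barrier}
Let $\alpha\ge1$ satisfy $2^{9\alpha}\le\ell$. For a symmetric solution of \eqref{flow}, put $\lambda(t)=Y(0,t)/Y_*(0)$. If $Z\ge\lambda Z_*$ on $[0,\pi/2]$ at $t=0$, then this holds for all $t\in[0,T)$.
\end{lem}
\begin{proof}
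Let $u=\lambda Z_*-Z$, so that $u(0,t)=0$. It suffices to show that $\pt_tu<0$ at any point $\theta_0$ where $u(\cdot,t)$ has a positive maximum. By scaling we may assume $\lambda=1$ at this time.

We have $(Y-Y_*)'=u'\tan\theta$ and $Y(0)=Y_*(0)$. Integration by parts gives
\[
 Y(\theta_0)-Y_*(\theta_0)=\int_0^{\theta_0}\frac{u(\theta_0)-u(\varphi)}{\cos^2\varphi}\,d\varphi>0 .
\]
This formula is valid also for $\theta_0=\pi/2$, since $u'=O(\cos\theta)$. As $Y=Y_*=0$ at the pole, we conclude that $0<\theta_0<\pi/2$.

Now $u'=w\cos\theta\,(1/k-1/\kappa_1)$. So at $\theta_0$ we have $\kappa_1=k$ and $\kappa_1'\le k'$, where $k'$ denotes the derivative from the right. By \eqref{star}, $Y\ge\frac12Y_W\ge\frac12\cos\theta$ at $\theta_0$. Hence $\kappa_2\le2$, $E\le2$, and
\[
 \kappa_2'\cos\theta=\frac{\sin\theta\cos\theta}Y(\kappa_2\rr-w)\le\frac{4w\sin\theta}k .
\]
If $\theta_0<\delta$, we use $w\le3/\delta$ and $\ell\ge24n$ to obtain
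\[
 nE'\cos\theta\le-\frac{\ell^2\theta}\delta+\frac{24(n-1)\ell\theta}\delta\le0 .
\]
If $\theta_0\ge\delta$, then $w=1$, $k'=1$ and $k\ge\theta$, so that $E'\cos\theta\le4$.

From $\pt_th=-\gamma E^\alpha$ we get
\[
 -\pt_tZ=E^\alpha Z_W+\alpha\gamma E^{\alpha-1}E'\cos\theta .
\]
By \eqref{star}, in both cases $-\pt_tZ\le16\alpha2^\alpha Z_*/\ell$ at $\theta_0$.

At the equator $Y=Y_*(0)\le2$. So there $\kappa_2\ge\frac12$ and $E\ge\frac{n-1}{2n}\ge\frac14$. Hence
\[
 \frac{d\lambda}{dt}=-\frac{\gamma(0)E(0,t)^\alpha}{Y_*(0)}\le-\frac12\,4^{-\alpha}.
\]
Altogether, at $\theta_0$,
\[
 \pt_tu\le\Big(-\frac12\,4^{-\alpha}+\frac{16\alpha2^\alpha}\ell\Big)Z_*<0,
\]
because $32\alpha8^\alpha<2^{9\alpha}\le\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}
Let $K_0$ be the ellipsoid with equatorial radius $1$ and polar semi-axis $N=12\ell^5$. Then $\cI(K_0)\le CN$, so $2\cI(K_0)\le\Gamma$ when $\Gamma$ is large. For this ellipsoid $\lambda(0)\le2$ and
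\[
 Z=\frac{N^2\sin\theta}{(\cos^2\theta+N^2\sin^2\theta)^{1/2}}\ge N\sin\theta\ge\lambda(0)Z_* .
\]
If $1\le\alpha\le\frac1{100}\log\Gamma$, then $2^{9\alpha}\le\Gamma^{1/13}=\ell$. The solution shrinks to a point by Proposition \ref{prop:point}. By Lemma \ref{lem:barrier} and \eqref{star},
\[
 \frac{Z(\pi/2,t)}{Y(0,t)}\ge\frac{Z_*(\pi/2)}{Y_*(0)}\ge\frac\ell4\qquad\text{for all }t\in[0,T).
\]
For the Wulff shape, $Z_W(\pi/2)/Y_W(0)\le2<\ell/4$. This completes the proof. \qed

\end{document}
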